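\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\cen}{\frac{dN}{dy}\bigg\vert_{y=0}}

\begin{document}

\title{Vanishing of the Cross Section to Multiplicity Ratios\\
at Very High Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that the $pp$ cross section and the mean
multiplicity $N$ become proportional at very high energy, both growing
as $\ln^2 s$. We show that this is impossible if the inclusive cross
section is a positive kernel in the rapidity distances to the two beams
and the fragmentation region does not empty. It is also impossible in any
frame independent parton picture with local collisions. In either case
the Froissart bound excludes a nonzero limit for $\sigma^{in}/N$,
whatever the form of the cross section. For an expanding black disc the
total, elastic and inelastic ratios all fall to zero at least as fast as
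$1/\ln s$. The law $N\sim\ln^3 s$, known from particular models, is thus
a lower bound. We find its best constant, and show that only one shape of
the rapidity distribution attains it. The bound concerns the limit and is
not numerically restrictive at LHC energies.
\end{abstract}

\section{Introduction}

In 1971 Stodolsky \cite{leo} argued that the radius of a fast hadron
grows by a random walk, with one step for each particle emitted. The area
then follows the multiplicity,
\begin{equation}\label{one}
\sigma\propto N\,.
\end{equation}
Block and Stodolsky \cite{bs} tested this with the first LHC data. They
combined the black disc fits $\sigma\sim\ln^2 s$ of ref.\,\cite{bh} with a
central rapidity density $dN/dy\sim \ln s$, taken to be flat over an
interval $\sim\ln s$, and found the limits
\begin{equation}\label{old}
\sigma^{in}/N\to 0.16\ {\rm mb},\qquad
\sigma^{el}/N\to 0.16\ {\rm mb},\qquad
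\sigma^{tot}/N\to 0.31\ {\rm mb}.
\end{equation}
These limits are part of the picture of asymptotic scattering reviewed in
ref.\,\cite{rev}.

Several specific models behave differently. Kobylinsky, Martynov and
Shelest \cite{kms} found $N/\sigma\propto\ln s$ in Regge models. More
explicitly, a single factorized singularity with $\sigma\sim\ln^p s$ gives
$N\sim\ln^{p+1}s$ \cite{amp}. Kancheli \cite{kan} estimated the soft
multiplicity from the overlap of two uniform discs and obtained
$N\sim\ln^3 s$. These are the results closest to ours. Each rests on a
chosen singularity or a chosen profile, however, and leaves open whether
\eq{one} can be realized by another choice, by a superposition of many
components, or by a nonuniform and fluctuating proton.

Here we exclude these possibilities by an inequality. We derive it in two
independent ways, one from positivity and one from locality. Neither needs
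a factorized inclusive cross section, a particular singularity or a shape
for the proton. With $\sigma\equiv\sigma^{in}$ and $Y=\ln s+{\rm const}$,
we find for $\sigma\simeq cY^2$
\begin{equation}\label{main}
\liminf_{Y\to\infty}\frac{N}{\sigma Y}\ge\frac{\kappa}{576}\,,\qquad
\limsup_{Y\to\infty}\frac{N}{\sigma Y}\ge\frac{\kappa}{30}\,,\qquad
\liminf_{Y\to\infty}\frac1\sigma\cen\ge\frac{\kappa}{16}\,,
\end{equation}
where $\kappa>0$ is a constant defined below and $\simeq$ means that the
ratio tends to one. The numbers $1/30$ and $1/16$ cannot be improved. All
three limits in \eq{old} are therefore replaced by zero. A nonzero limit
of $\sigma/N$ remains excluded if the Froissart bound is used in place of
the $\ln^2 s$ law.

Our hypotheses are stated in sections \ref{var} and \ref{bound}. We do not
derive them from QCD, and the results are conditional on them.

\section{LHC Information}

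At 13 TeV the central density of charged particles in inelastic events is
$dN_{ch}/d\eta=5.31\pm0.18$, and its energy dependence is described by
$s^{0.103\pm0.002}$ \cite{alice}. This suggests a faster rise than the one
assumed in \eq{old}, but over a finite range a small power is hard to tell
from a polynomial in $\ln s$. Moreover $\sigma^{el}/\sigma^{tot}$ is only
about 0.28 at this energy \cite{totem}, far from the black disc value.
Fits alone cannot be expected to settle the limit.

We shall use a different feature of the data. At a fixed distance from the
beam rapidity, the density of secondaries depends little on the energy.
This is limiting fragmentation \cite{bcyy}. It was seen up to 900 GeV
\cite{ua5}, and LHC data, within their limited forward coverage, are
approximately consistent with it \cite{basu}. We need only that this
density does not fall to zero. Even that is relaxed in section
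\ref{sumrule} and is not used in section \ref{local}.

\subsection{The inclusive cross section}\label{var}

Let $y_b$ be the cms rapidity of the beam, $\sqrt s=2m_p\cosh y_b$. Fix a
distance $d>0$, and for a secondary with cms rapidity $y$ put
\begin{equation}
Y=2(y_b-d),\qquad u=\tfrac12Y-y,\qquad v=\tfrac12Y+y\,.
\end{equation}
Since $u+v=Y$, the inclusive cross sections at all energies make up one
symmetric function,
\begin{equation}
I(u,v)=\sigma\,\frac{dN}{dy}\,,
\end{equation}
which we consider for $u,v\ge0$. The secondaries may be all hadrons, or
only pions as in ref.\,\cite{bs}. The diagonal $u=v$ is the central
region. The edge $u=0$ lies in the fragmentation region, where the density
is $I(0,Y)/\sigma(Y)$. Integrating at fixed energy,
\begin{equation}\label{int}
N\sigma\ge\int_0^Y du\,I(u,Y-u)\,.
\end{equation}
The particles omitted on the right are bounded in number. Indeed energy
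and momentum conservation give $\sum m_Te^{y}=\sqrt s$, with $m_T$ the
transverse mass, so at most $2e^dm_p/m_\pi$ hadrons have $u<0$, and
likewise for $v<0$.

Throughout we take $I$ and $\sigma$ to be continuous, $\sigma$ to be
bounded away from zero, and $N\sigma$ to be nondecreasing with energy. We
also use the Froissart bound \cite{fm}, $\sigma\le{\rm const}\times Y^2$ at
large $Y$.

\section{A Lower Bound on the Inclusive Cross Section}\label{bound}

A continuous symmetric function $P(u,v)$ is a \emph{positive kernel} if
$\sum_{n,m}\xi_n\xi_mP(u_n,u_m)\ge0$ for every finite set of points $u_n$
and real numbers $\xi_n$. The same then holds with integrals in place of
sums. Such a kernel defines a scalar product, possibly degenerate, and so
obeys the Schwarz inequality.

In each of the next two subsections we shall show that
\begin{equation}\label{dec}
I(u,v)=f(u)f(v)+P(u,v)+Q(u,v),\qquad
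\kappa\equiv\liminf_{Y\to\infty}\frac{f(Y)^2}{\sigma(Y)^2}>0\,,
\end{equation}
where $f\ge0$, $P$ is a positive kernel, and $0\le Q\le I$ at every point.
(If the lower limit is infinite, any positive $\kappa$ may be used below.)
The function $P$ can be negative off the diagonal, so \eq{dec} is not a
pointwise bound on $I$. It does imply
\begin{equation}\label{master}
I(u,u)\ge f(u)^2,\qquad
\int\!\!\int du\,dv\;g(u)I(u,v)g(v)\ge\Bigl(\int du\,g(u)f(u)\Bigr)^2
\end{equation}
for every $g\ge0$. This is immediate for bounded $g$ of compact support,
and the general case follows by monotone convergence.

\subsection{Positivity}\label{pos}

Suppose that some part $J$ of the inclusive cross section, $0\le J\le I$,
has two properties:
\begin{itemize}
\item[(A)] $J$ is a positive kernel;
\item[(B)] $J(0,Y)\ge\rho\,\sigma(Y)$ at large $Y$, for some $\rho>0$.
\end{itemize}
For $J=I$, property (B) says that the fragmentation region does not empty.
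Nothing is assumed about the remainder $I-J$.

By (A), $J(0,Y)^2\le J(0,0)J(Y,Y)$, so (B) implies $J(0,0)>0$. The Schwarz
inequality, applied to the point $0$ and an arbitrary combination of
points $u_n$, reads
\begin{equation}
\Bigl(\sum_n\xi_nJ(0,u_n)\Bigr)^2\le J(0,0)\sum_{n,m}\xi_n\xi_mJ(u_n,u_m)\,.
\end{equation}
This says that $P=J-ff$ is a positive kernel if we choose
\begin{equation}\label{kap}
f(u)=\frac{J(0,u)}{\sqrt{J(0,0)}}\,,\qquad\hbox{so that}\qquad
\kappa\ge\frac{\rho^2}{I(0,0)}\,.
\end{equation}
With $Q=I-J$ we have \eq{dec}. For $J=I$ the constant is measurable, since
$\rho$ is a forward density and $I(0,0)$ is the central inclusive cross
section at the low energy where $y_b=d$.

Property (A) is common to the usual descriptions of particle production.
We give three examples.

Firstly, suppose a Mueller--Regge expansion \cite{mueller} has a leading
factorized term, so that $I(u,v)\simeq h(u)h(v)$ when both arguments are
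large. Nonleading terms may have either sign. By increasing $d$ we can
arrange $\frac12hh\le I\le2hh$ throughout the quadrant. Then $J=\frac12hh$
satisfies (A), and $J\ge I/4$. This includes the factorized models of
ref.\,\cite{amp}.

Secondly, suppose there are finitely many components with arbitrary energy
dependences $h_i>0$,
\begin{equation}
I=\sum_{i,j}G_{ij}\,h_i(u)h_j(v),\qquad G_{ij}\ge0,\quad G_{ii}>0\,.
\end{equation}
The terms with $i=j$ form a positive kernel $J$. Comparing the
coefficients of each $h_j(Y)$ shows that $J(0,Y)/I(0,Y)$ is at least
$\min_j\,[G_{jj}h_j(0)/\sum_iG_{ij}h_i(0)]>0$. In both of these examples
(B) for $J$ follows from (B) for $I$.

Thirdly, take the $k_T$-factorized formula for gluon production
\cite{glr}, with fixed coupling, an infrared regulator $m$, and momentum
fractions proportional to $e^{-u}$ and $e^{-v}$. Let $\varphi(u,k)$ be the
unintegrated gluon density and
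$\tilde\varphi(u,z)=\int d^2k\,e^{ik\cdot z}\varphi(u,k)$, which is real
because $\varphi$ is even in $k$. Then
\begin{equation}\label{kt}
I=C\!\int\! d^2k\,d^2k'\,\frac{\varphi(u,k)\,\varphi(v,k')}{(k+k')^2+m^2}
=\frac{C}{2\pi}\int\! d^2z\,K_0(m|z|)\,\tilde\varphi(u,z)\,\tilde\varphi(v,z)\,.
\end{equation}
The Bessel function $K_0$ is positive. Hence (A) holds with $J=I$,
whatever linear or nonlinear evolution produced $\varphi$. Here there are
infinitely many components, and no one of them need dominate.

\subsection{Local collisions}\label{local}

The second derivation uses neither (A) nor (B). It extends the overlap
estimate of ref.\,\cite{kan} to arbitrary parton clouds. The idea of
comparing frames in the parton picture is discussed in ref.\,\cite{kanb}.

Go to the frame where the secondary has zero rapidity, so that the protons
have rapidities $u+d$ and $-(v+d)$. Surround each slow parton by a disc of
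fixed radius $r$ in the transverse plane. These discs cover a bounded
random region $\Omega_u$ for one proton and an independent region
$\Omega'_v$ for the other. The distribution of each region depends only on
the rapidity of its own proton. Otherwise it is arbitrary: there may be
holes, hot spots, and any correlations due to splitting or fusion. At the
fixed reference rapidity $d$ the proton has a finite size, and we let
$\Omega'_0$ lie within a disc of radius $r'$. We assume:
\begin{itemize}
\item[(C)] in any such frame, an inelastic reaction requires the two regions
to overlap;
\item[(D)] the mean number of secondaries per unit rapidity, at zero
rapidity in that frame, is at least $\nu$ times the area of overlap, for
some $\nu>0$.
\end{itemize}

Let $A(u)$ be the mean area of $\Omega_u$. For any two regions, the
overlap area integrated over the impact parameter is the product of their
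areas. Averaging and using (D),
\begin{equation}\label{ovl}
I(u,v)\ge\nu A(u)A(v)\,.
\end{equation}

The cross section is the same in every frame, so we may bound it in the
frame $u=Y$, $v=0$. Among the discs making up $\Omega_Y$ choose a maximal
disjoint family, say $n$ discs. Then $n\pi r^2$ is at most the area of
$\Omega_Y$. Every other disc meets a chosen one, and so lies within $3r$
of its center. The impact parameters which give an overlap are therefore
covered by $n$ discs of radius $3r+r'$. By (C),
\begin{equation}\label{cover}
\sigma(Y)\le(3+r'/r)^2A(Y)\,.
\end{equation}
Thus \eq{dec} holds with $f=\sqrt\nu\,A$, $P=0$ and
$\kappa\ge\nu\,(3+r'/r)^{-4}$.

\section{Asymptotic Ratios}

\subsection{Asymptotic central density}

At $y=0$ the first part of \eq{master} gives
\begin{equation}
\cen\ge\frac{f(Y/2)^2}{\sigma(Y)}\,.
\end{equation}
For a cross section $\sigma\simeq cY^p$, with $0\le p\le2$, it follows that
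\begin{equation}\label{central}
\liminf_{Y\to\infty}\frac1\sigma\cen\ge\frac{\kappa}{4^p}\,.
\end{equation}
The cross section cannot outgrow the central density. In particular
$\sigma\sim\ln^2s$ and $dN/dy\sim\ln s$, the two inputs to \eq{old},
cannot both continue indefinitely.

Without any assumed form for $\sigma$, the upper limit of the same ratio
is still at least $\kappa/16$. For any $\epsilon>0$ there are arbitrarily
large $Y$ with $\sigma(Y)\le(4+\epsilon)\,\sigma(Y/2)$, since otherwise
repeated doubling of $Y$ would violate the Froissart bound.

\subsection{Asymptotic multiplicity}

For the total multiplicity we choose $g(u)=e^{-\omega u}$ in \eq{master}.
The weight $g(u)g(v)=e^{-\omega Y}$ then depends only on the energy, and
with \eq{int} we obtain
\begin{equation}\label{lap}
\int_0^\infty dY\,e^{-\omega Y}N\sigma\ \ge\
\Bigl(\int_0^\infty dY\,e^{-\omega Y}f(Y)\Bigr)^2,\qquad\omega>0\,.
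\end{equation}
Let $\sigma\simeq cY^p$, and suppose that $L=\limsup N/(\sigma Y)$ is
finite. As $\omega\to0$ the left side is at most
$(L+o(1))\,c^2\,\Gamma(2p+2)/\omega^{2p+2}$. The right side is at least
$(\kappa-o(1))\,c^2\,\Gamma(p+1)^2/\omega^{2p+2}$. Finite ranges of $Y$
affect only the $o(1)$ terms. Hence
\begin{equation}\label{sharp}
\limsup_{Y\to\infty}\frac{N}{\sigma Y}\ge\kappa B_p\,,\qquad
B_p=\frac{\Gamma(p+1)^2}{\Gamma(2p+2)}\,.
\end{equation}
For $p=0,1,2$ one has $B_p=1,\ 1/6,\ 1/30$. In the case of section
\ref{local} the lower limit obeys the same bound, as one sees by inserting
\eq{ovl} directly in \eq{int}.

\subsection{Asymptotic ratios}

To obtain a bound at each energy, take $g=1$ for $u\le Y/2$ and $g=0$
otherwise. The square $u,v\le Y/2$ lies inside the triangle $u+v\le Y$. By
\eq{int} the integral of $I$ over this triangle is at most
$\int_0^YdY'\,N\sigma$, and this is at most $YN\sigma$ because $N\sigma$
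does not decrease. Therefore
\begin{equation}\label{point}
\frac{\sigma}{N}\le
\frac{Y\,\sigma(Y)^2}{\bigl(\int_0^{Y/2}du\,f(u)\bigr)^2}\,.
\end{equation}
For $\sigma\simeq cY^p$ this becomes
\begin{equation}\label{zero}
\frac{\sigma}{N}\le\bigl(1+o(1)\bigr)\,\frac{4^{p+1}(p+1)^2}{\kappa Y}
\ \longrightarrow\ 0\,.
\end{equation}
Setting $p=2$ in Eqs.\,(\ref{central}), (\ref{sharp}) and (\ref{zero})
gives \eq{main}. For a black disc $\sigma^{el}\simeq\sigma$ and
$\sigma^{tot}\simeq2\sigma$, so that
\begin{equation}
\frac{\sigma^{in}}{N},\ \ \frac{\sigma^{el}}{N},\ \ \frac{\sigma^{tot}}{N}
\ =\ O\Bigl(\frac1{\ln s}\Bigr)\,.
\end{equation}
The same holds for a grey disc, or whenever $\sigma^{tot}/\sigma^{in}$ is
bounded.

One might hope to save \eq{one} with a cross section that is not a power
of $\ln s$. This also fails. Put $S(Y)=\int_0^YdY'\,\sigma$, which tends to
infinity, and suppose that $N\le L\sigma Y$ at all large $Y$. For any
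$\lambda<\sqrt{\kappa/L}$, \eq{point} then gives
\begin{equation}
Y\,\frac{dS}{dY}\ge\lambda\,S(Y/2)
\end{equation}
beyond some $Y_0$. By the Froissart bound $S=O(Y^3)$, so
$Z=\int_{Y_0}^\infty dY\,Y^{-q-1}S(Y)$ is finite and positive for $q>3$.
Multiply the inequality by $Y^{-q-1}$ and integrate from $Y_0$. The left
side, integrated by parts, is at most $qZ$. The right side is at least
$\lambda2^{-q}Z$. Thus $\lambda\le q2^q$, and letting $q\to3$ gives
$\kappa/L\le24^2$. We conclude that
\begin{equation}\label{gen}
\limsup_{Y\to\infty}\frac{N}{\sigma Y}\ge\frac{\kappa}{576}
\end{equation}
for every energy dependence allowed in section \ref{var}. In particular
$\sigma/N$ cannot approach a nonzero constant.

\subsection{Use of the energy sum rule}\label{sumrule}

Assumption (B) could be questioned if transverse momenta grow with energy,
since the secondaries which carry the beam momentum then move away from
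the beam rapidity. A variant of the argument covers this case.

Use units $m_\pi=1$ and the momentum fractions
$x_\pm=m_Te^{\pm y}/\sqrt s$. In every event $\sum x_+=1$. Let $\sum'$ run
over the secondaries with both $x_\pm$ below a fixed $x_0<1$, and define
\begin{equation}
\Phi(\alpha,\beta)=\int\frac{ds}{s}\,\sigma\,
\Bigl\langle{\sum}'x_+^\alpha x_-^\beta\Bigr\rangle
=\int_0^{x_0}\frac{dx_+}{x_+}\int_0^{x_0}\frac{dx_-}{x_-}\,
x_+^\alpha x_-^\beta\,\hat I(x_+,x_-)\,.
\end{equation}
Here $\hat I$ is $d\sigma/dy\,d^2p_T$, summed over species and integrated
over $p_T$ at fixed $x_\pm$, with $s=m_T^2/x_+x_-$. In place of (A) we
assume that $\hat I$ is a positive kernel. This is true of the
$k_T$-factorized formula with the gluon densities evaluated at $x_\pm$, by
the identity in \eq{kt}. In place of (B) we assume that the inelasticity
does not vanish, $K=\liminf\langle\sum'x_+\rangle>0$, and that the mean
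$m_T$ of the particles counted is at most $Ms^a$, for constants $M$ and
$0\le a<1/2$.

The Schwarz inequality gives
\begin{equation}\label{mel}
\Phi(1+\omega,\omega)^2\le\Phi(\omega,\omega)\,\Phi(1+\omega,1+\omega)\,.
\end{equation}
Again let $\sigma\simeq cY^p$ and let $L=\limsup N/(\sigma Y)$ be finite.
Since $x_+x_-=m_T^2/s\ge1/s$, we have as $\omega\to0$
\begin{equation}
\Phi(1+\omega,\omega)\ge\int\frac{ds}{s}\,s^{-\omega}\sigma\,
\Bigl\langle{\sum}'x_+\Bigr\rangle
\ge\bigl(K-o(1)\bigr)\frac{c\,\Gamma(p+1)}{\omega^{p+1}}\,.
\end{equation}
For $\omega\le1/2$ the function $m_T^{2\omega}$ is concave, so
$\langle\sum'm_T^{2\omega}\rangle\le N(Ms^a)^{2\omega}$ and
\begin{equation}
\Phi(\omega,\omega)\le M^{2\omega}\!\int\frac{ds}{s}\,s^{-(1-2a)\omega}N\sigma
\le\bigl(L+o(1)\bigr)\frac{c^2\,\Gamma(2p+2)}{[(1-2a)\,\omega]^{2p+2}}\,.
\end{equation}
The first of these inequalities, at $\omega=1/2$, also shows that
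$\Phi(1+\omega,1+\omega)\le\Phi(1,1)\le\Phi(\frac12,\frac12)<\infty$.
Inserting all this in \eq{mel},
\begin{equation}
L\ge(1-2a)^{2p+2}\,\frac{K^2}{\Phi(1,1)}\,B_p>0\,.
\end{equation}
A growth of the transverse momenta, even as a power of $s$, thus changes
only the constant in \eq{sharp}.

\section{Approach to the Limit}

We now ask how slowly the ratios can fall. Take the regions of section
\ref{local} to be discs of radius $r+r_0u$. Let every overlap give an
inelastic reaction, and let (D) hold as an equality. Then
\begin{equation}\label{disc}
\sigma=\pi(2r+r_0Y)^2,\qquad I=\nu\pi^2(r+r_0u)^2(r+r_0v)^2 .
\end{equation}
This is the geometry of ref.\,\cite{kan}. It satisfies (A) and (B) as well
as (C) and (D), with $\kappa=\nu$ in both constructions. It gives
$N\simeq\kappa\sigma Y/30$ and $dN/dy|_{y=0}\simeq\kappa\sigma/16$. For
other $p$, the kernel $I=\kappa\,\sigma(u)\sigma(v)$ similarly gives
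equality in Eqs.\,(\ref{central}) and (\ref{sharp}). These two bounds are
therefore the best possible. We make no such claim for the number 576.

Conversely, the slowest fall determines the shape of the rapidity
distribution. Suppose that $\sigma\simeq cY^p$, $f^2\simeq\kappa\sigma^2$
and $N\simeq\kappa B_p\sigma Y$. Denote by a tilde the Laplace transform in
both $u$ and $v$. The two sides of \eq{lap} now agree to leading order, so
\begin{equation}
\tilde P(\omega,\omega)+\tilde Q(\omega,\omega)=o(\omega^{-2p-2})\,.
\end{equation}
Neither term is negative, so each is of this order. For fixed
$0<\alpha\le\beta$ we also have
\begin{equation}
\tilde P(\alpha\omega,\beta\omega)^2\le
\tilde P(\alpha\omega,\alpha\omega)\,\tilde P(\beta\omega,\beta\omega),
\qquad
0\le\tilde Q(\alpha\omega,\beta\omega)\le\tilde Q(\alpha\omega,\alpha\omega)\,.
\end{equation}
Only the term $ff$ in \eq{dec} survives, and
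\begin{equation}
\omega^{2p+2}\,\tilde I(\alpha\omega,\beta\omega)\to
\kappa c^2\,\Gamma(p+1)^2/(\alpha\beta)^{p+1}\,.
\end{equation}
For integer $\alpha,\beta$ these are the moments, in the variables
$e^{-u}$ and $e^{-v}$, of the positive density
$e^{-u-v}\omega^{2p}I(u/\omega,v/\omega)$. By the Weierstrass approximation
theorem, $\omega^{2p}I(u/\omega,v/\omega)$ tends to $\kappa c^2u^pv^p$ when
integrated with any continuous function of compact support. In this sense,
that is after smearing over fixed fractions of $Y$ in both rapidity and
$\ln s$,
\begin{equation}
\frac{dN}{dy}\simeq\kappa\,\sigma\,\Bigl(\frac14-\frac{y^2}{Y^2}\Bigr)^p .
\end{equation}
The shape found in the models of refs.\,\cite{amp,kan} is thus the only
one compatible with the minimal multiplicity.

The energies at which the bound becomes restrictive are very remote. For
an order of magnitude, take $J=I$ and $d=3$. Then $I(0,0)$ refers to
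$\sqrt s\approx19$ GeV, where $\sigma\approx32$ mb and there are about two
pions per unit rapidity. If $\rho$ is also about 2, \eq{kap} gives
$\kappa\approx0.06\ {\rm mb}^{-1}$. The quantity $30/(\kappa Y)$ then
reaches 0.16 mb only for $Y$ of a few thousand. Our result therefore says
nothing against the fits of ref.\,\cite{bs} as descriptions of accelerator
data. It rules out their use to infer the limit. The actual fall of
$\sigma/N$ may of course be much faster than the bound, as it will be if
the power law of ref.\,\cite{alice} persists.

\section{Discussion}

Neither hypothesis of section \ref{pos} can simply be omitted. A flat
plateau with $\sigma\sim Y^2$ and $dN/dy\sim Y$ has $I\sim(u+v)^3$. It
satisfies (B) and \eq{one}, but it is not a positive kernel, since
$(u+v)^6>(2u)^3(2v)^3$ for $u\ne v$. On the other hand,
$I\propto(1+u)^{3/2}(1+v)^{3/2}$ is a positive kernel, and with
$\sigma\sim Y^2$ it also satisfies \eq{one}. Its fragmentation density
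falls as $Y^{-1/2}$. This is exactly the threshold. If
$J(0,Y)/\sigma\ge{\rm const}\times Y^{-\gamma}$ with $\gamma<1/2$, and
$\sigma\simeq cY^p$, then \eq{point} still gives
$\sigma/N=O(Y^{2\gamma-1})\to0$.

Even if the fragmentation region is allowed to empty, positivity of $I$
itself would change the numbers in \eq{old}. The fits of ref.\,\cite{bs}
give $I(u,u)\simeq D\,(2u)^3$ for a constant $D$. From
$I(u,v)^2\le I(u,u)I(v,v)$ and the bound on the particles omitted in
\eq{int},
\begin{equation}
N\sigma\le\bigl(1+o(1)\bigr)\,8D\int_0^Ydu\,[u(Y-u)]^{3/2}
=\bigl(1+o(1)\bigr)\frac{3\pi}{16}\,DY^4 .
\end{equation}
The flat plateau estimate $N\sigma=DY^4$ is too large by a factor of at
least $16/3\pi$. With the coefficients of ref.\,\cite{bs}, a finite limit
of $\sigma^{in}/N$ would have to be at least
$(16/3\pi)(0.56/3.6)\ {\rm mb}\approx0.26$ mb.

Within our hypotheses there is one way left for the \emph{total} cross
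section to follow $N$, with both growing as $\ln^2s$. If
$\sigma^{in}\simeq cY^p$, \eq{sharp} allows this only for $p\le1$. Then
$\sigma^{el}/\sigma^{tot}\to1$, as in reflective scattering \cite{tt}, and
the proton is not a black disc.

It was noted in ref.\,\cite{bs} that $\sigma^{el}/N$ is almost constant at
LHC energies. This ratio is the product of $\sigma^{el}/\sigma^{in}$, which
is rising, and $\sigma^{in}/N$, which is falling. For a black disc the
first factor stops at one, while we have shown that the second goes to
zero. It is natural to interpret the observed flatness as a temporary
compensation of the two, although our bound does not say where it ends.

Finally, \eq{cover} suggests what is missing from the random walk picture.
A fast proton must be able to hit a slow one anywhere on its disc, so the
number of partons \emph{in a single unit of rapidity} must already be of
the order of the area. A total of $Y^2$ quanta spread over $Y$ units is too
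few by a factor $Y$. The multiplicity fills a volume, made of two
transverse directions and the rapidity, and for an expanding black disc
the relation $R\sim N^{1/2}$ is replaced by
$R\le{\rm const}\times N^{1/3}$. If some ratio of a cross section to a
particle number has a finite nonzero limit, the candidate allowed by
\eq{central} is $\sigma/(dN/dy)$ at $y=0$.

\end{document}
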